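# The mixing time of decoherent continuous-time quantum walks on one-dimensional regular networks at every rate of decoherence

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the continuous-time quantum walk on a ring of $N$ nodes, each joined to $l$ neighbors on either side and monitored at rate $\Gamma$ (Gurvitz's model). Earlier analyses of these networks were perturbative and treated only small or large $\Gamma$. We determine the trace-distance mixing time up to absolute constants, simultaneously for all $N$, $l$, $\Gamma$ and all accuracies $\epsilon\le 1/4$. For $\Gamma N\le1$ it is of order $\Gamma^{-1}\ln(1/\epsilon)$, which removes the $\ln N$ from the previous bound. The only exceptions are the networks with $2l+1\ge N-1$, where that bound is false. The rate $\Gamma=l^2/N$ is optimal up to constants and mixes the walk in a time of the order of the diameter. At intermediate rates the answer depends on the arithmetic of $l/N$: for fixed $\Gamma$ it is of order $N^{1/2}$ at rational ratios and $N^{1/3}$ at badly approximable ones.

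## 1 Introduction

A continuous-time quantum walk (CTQW) [1] on a finite graph does not converge, but decoherence can make it mix. Kendon and Tregenna [2] observed numerically that a little decoherence speeds up the mixing of discrete-time walks. Decoherent CTQWs have since been studied on hypercubes [3], cycles [4] and long-range interacting cycles [5]. Here we consider the one-dimensional ($1D$) regular networks of [6], with the point-contact detectors of Gurvitz [7].

Fedichkin, Solenov and Tamon [4] treated the cycle, $l=1$, for $\Gamma N\ll1$ and for $\Gamma\gg1$, and found an optimal intermediate rate numerically. Salimi and Radgohar [8] extended the first regime to $l\ge2$. By first-order perturbation theory they obtained

$$T_{\rm inst}(\epsilon)\le\frac1\Gamma\ln\Big(\frac N\epsilon\Big)\Big[1+\frac1{N-1}\Big],\qquad \Gamma N\ll1, \tag{1}$$

for the instantaneous mixing time, and concluded that it does not depend on $l$. For $\Gamma\gg1$ they truncated the master equation [9]. This gave an upper bound of order $\Gamma N^2\ln(1/\epsilon)$ and a lower bound that is nontrivial only for $\epsilon<2/N$. Among rigorous results, Richter [10] showed that suitably timed measurements mix the cycle in time $O(N)$. Hypocoercive estimates [11, 12] apply to general graphs, but they control a Hilbert–Schmidt norm, and converting them to trace distance costs a factor $\ln N$.

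We prove matching upper and lower bounds for all values of the parameters. When $2l+1\le N/2$, the mixing time is of order $\tau\ln(1/\epsilon)$, where

$$\tau\asymp\frac1\Gamma+\frac{\Gamma N^2}{l^3}+\max_{1\le q\le N/2}\left[\operatorname{dist}\Big(\frac{q(2l+1)}{2N},\mathbb Z\Big)+\sqrt{\frac{\Gamma q}{N}}\right]^{-1}.$$

Denser networks have one additional relaxation mechanism, which we also determine. The third term does not appear in the earlier analyses. A Diophantine effect of this kind was found for a classical card shuffle by Angel, Peres and Wilson [13].

Sec. 2 describes the coherent walk and Sec. 3 adds the detectors. Sec. 4 computes the relaxation rate of every Fourier mode. Sec. 5 proves the main theorem and derives its consequences, and Sec. 6 concludes.

## 2 CTQWs on the $1D$ regular network

The nodes are the elements of $\mathbb Z_N$, with $N\ge3$ and $1\le l\le(N-1)/2$. Put

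$$M=2l+1,\qquad L=\min(M,N-M).$$

We call the network *sparse* if $M\le N/2$ and *dense* otherwise. Throughout, $c$ and $C$ are positive absolute constants that may change from line to line. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide such constants.

Up to a multiple of the identity, the Hamiltonian of [8] is $H=\frac14\sum_x\sum_{|z|\le l}|x+z\rangle\langle x|$. Its eigenvectors are the Bloch states $|\Phi_k\rangle=N^{-1/2}\sum_xe^{2\pi ikx/N}|x\rangle$, with energies

$$E_0=\frac M4,\qquad E_k=\frac{\sin(\pi Mk/N)}{4\sin(\pi k/N)}\quad(k\not\equiv0). \tag{2}$$

The transition amplitudes and probabilities are $U_s(x)=\langle x|e^{-isH}|0\rangle$ and $Q_s(x)=|U_s(x)|^2$.

For a function $u$ of $k\in\mathbb Z_N$, let $\langle u\rangle$ be its average and $\|u\|^2=\langle|u|^2\rangle$. For a function $\mu$ of position, $\|\mu\|_p$ refers to counting measure and $\hat\mu(q)=\sum_x\mu(x)e^{2\pi iqx/N}$. Then

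$$\hat Q_s(q)=\langle e^{is\omega_q}\rangle,\qquad \omega_q(k)=E_{k+q}-E_k.$$

Since $\omega_q(-k-q)=-\omega_q(k)$, the values of $\omega_q$ are distributed symmetrically about zero.

It is convenient to describe a dense network by its missing bonds. Let $\mathcal Z=\{-l,\dots,l\}$ in the sparse case, and let $\mathcal Z$ be the complement of this set in the dense case. Thus $\mathcal Z$ consists of $L$ consecutive residues, centered at $0$ or at $N/2$. Put

$$H'=\pm\tfrac14\sum_x\sum_{z\in\mathcal Z}|x+z\rangle\langle x|,$$

with the minus sign in the dense case. Then $H=H'$ in the sparse case. In the dense case $H=H'+J/4$, where $J$ is the all-ones matrix. So $H$ and $H'$ have the same energies for $k\ne0$.

We will use the estimates

$$n-\frac{\sin\pi nb}{\sin\pi b}\asymp n\min(1,nb)^2,\qquad n+\frac{\sin\pi nb}{\sin\pi b}\asymp n, \tag{3}$$

valid for integers $n\ge2$ and $0<b\le\frac12$. If $nb\ge1$, the quotient has modulus at most $n/2$. If $nb<1$, the quotient is positive, and the first expression equals $2\sum_z\sin^2\pi bz\asymp b^2n^3$, where $z=-\frac{n-1}2,\dots,\frac{n-1}2$.

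## 3 The decoherent CTQWs on the $1D$ regular network

With a point contact at every node, the reduced density matrix obeys [7, 8]

$$\dot\rho=\mathcal G\rho:=-i[H,\rho]-\Gamma(\rho-\operatorname{diag}\rho),\qquad\Gamma>0. \tag{4}$$

We use two exact descriptions of this evolution.

**Fourier modes.** Put $u_q(k)=N\langle\Phi_k|\rho|\Phi_{k+q}\rangle$. Then $\langle u_q\rangle=\sum_x\rho_{xx}e^{2\pi iqx/N}$, and (4) splits into the independent equations

$$\dot u_q=i\omega_qu_q-\Gamma\big(u_q-\langle u_q\rangle\big). \tag{5}$$

For the cycle, this reduction underlies the exact solution of Esposito and Gaspard [14]. If $\rho(0)=\operatorname{diag}\mu$ for a probability distribution $\mu$, then $u_q(0)$ is the constant $\hat\mu(q)$, and $u_0=1$ at all times. Bounding the trace norm by $\sqrt N$ times the Hilbert–Schmidt norm gives, for such initial states,

$$\|\rho(t)-I/N\|_{\rm tr}^2\le\sum_{q\ne0}\|u_q(t)\|^2. \tag{6}$$

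**Flights.** The Duhamel series of (4) shows that the walker evolves under $H$ and has its position measured at the times of a Poisson process of rate $\Gamma$. We call the motion between two consecutive measurements a *flight*. Flights are independent and identically distributed. The duration $S$ of a flight is exponential with rate $\Gamma$, and given $S=s$ its displacement has law $Q_s$. Define

$$g_q=1-\mathbb E\,\hat Q_S(q)=\Big\langle\frac{\omega_q^2}{\Gamma^2+\omega_q^2}\Big\rangle,\qquad\lambda_q=\Gamma g_q=\lambda_{-q},\qquad\lambda=\min_{q\ne0}\lambda_q. \tag{7}$$

## 4 Arbitrary decoherence

We first show that $\lambda_q$ is the relaxation rate of mode $q$, with no assumption on $\Gamma$. Part (a) below is a time-averaged hypocoercivity argument in the spirit of [12].

**Lemma 1.** *Fix $q\neq0$ with $\lambda_q>0$. Let $u$ solve (5), and put $f=\langle u\rangle$.*

*(a) $\|u(t)\|\le2e^{-c\lambda_qt}\|u(0)\|$.*

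*(b) The generator of (5) has an eigenvalue with real part at least $-8\lambda_q$.*

*(c) Suppose that $u(0)=1$ and $g_q\le\frac1{16}$. Then $\operatorname{Re}f(t)\ge\frac7{16}$ for $t\le1/(4\lambda_q)$, and $|\int_0^Tf|\ge1/(2\lambda_q)$ for $T\ge C/\lambda_q$.*

*Proof.* We drop the index on $\omega$ and $g$, and rescale time so that $\Gamma=1$ and $\lambda_q=g$.

(a) Put $w=u-f$ and $\mathcal I=\int_0^2\|w\|^2dt$. Then $\dot u=i\omega u-w$ and $\frac d{dt}\|u\|^2=-2\|w\|^2$. For $s,r\in[0,1]$, Duhamel's formula gives

$$u(s+r)=f(s)e^{i\omega r}+e^{i\omega r}w(s)-\int_0^re^{i\omega(r-r')}w(s+r')\,dr'.$$

Subtract the mean from each term. By the symmetry of $\omega$,

$$\|e^{i\omega r}-\langle e^{i\omega r}\rangle\|^2=1-\langle\cos\omega r\rangle^2\ge\langle\sin^2\omega r\rangle.$$

Therefore

$$|f(s)|^2\langle\sin^2\omega r\rangle\le3\big(\|w(s+r)\|^2+\|w(s)\|^2+\mathcal I\big).$$

Integrate over $s$ and $r$, using $\int_0^1\sin^2\omega r\,dr\gtrsim\omega^2/(1+\omega^2)$. This gives $g\int_0^1|f|^2\lesssim\mathcal I$. Hence $\|u(2)\|^2\le\int_0^1\|u\|^2\lesssim\mathcal I/g$, and

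$$\|u(0)\|^2=\|u(2)\|^2+2\mathcal I\ge(1+cg)\|u(2)\|^2.$$

Iterating proves (a).

(b) The Hermitian part of the generator is at least $-1$, which settles the case $g\ge\frac18$. Let $g<\frac18$. For $0\le r<\frac12$, the function $(1-r-i\omega)^{-1}$ is an eigenvector with eigenvalue $-r$ when its mean equals $1$. That mean is

$$\frac1{1-r}\Big(1-\Big\langle\frac{\omega^2}{(1-r)^2+\omega^2}\Big\rangle\Big).$$

It equals $1-g$ at $r=0$ and is at least $1$ at $r=4g$. So it equals $1$ at some $r\le4g$.

(c) Put $\chi=\langle u/(1-i\omega)\rangle$. Then $\chi(0)=1-g$, and (5) gives $\dot\chi=-gf$. By Cauchy–Schwarz, $|\chi-f|\le\sqrt g\,\|u\|\le\sqrt g$. Since $|f|\le1$, we get $\operatorname{Re}f(t)\ge1-g-gt-\sqrt g$, which proves the first claim. The second follows from $g\int_0^Tf=1-g-\chi(T)$, the bound $|\chi|\le\|u\|$, and (a). ∎

We now evaluate the rates. For $1\le q\le N/2$ define

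$$a_q=\operatorname{dist}\Big(\frac{qM}{2N},\mathbb Z\Big),\qquad b_q=\frac qN,\qquad d_q=a_q+\sqrt{\Gamma b_q},\qquad\sigma_q=\min(1,a_q+Lb_q).$$

Put

$$\tau_0=\frac1\Gamma+\frac{\Gamma N^2}{L^3}+\max_{1\le q\le N/2}\frac1{d_q}\quad\text{if }L\ge2,\qquad\tau_0=\infty\quad\text{if }L\le1, \tag{8}$$

and define $\tau$ by

$$\frac1\tau=\frac1{\tau_0}+\xi,\qquad\xi=\begin{cases}0&\text{(sparse)},\\ \min(\Gamma/N,\,N/\Gamma)&\text{(dense)}.\end{cases} \tag{9}$$

**Lemma 2.** *If $L\ge2$, then for $1\le q\le N/2$,*

$$\lambda_q\asymp\min\Big\{\Gamma,\ 1,\ d_q,\ \frac{L\sigma_q^2}\Gamma\Big\}+\xi. \tag{10}$$

*For every $L$ we have $\lambda\asymp1/\tau$.*

*Proof.* We drop the index $q$. Let $\omega'$ and $g'$ be defined from $H'$ as $\omega$ and $g$ are from $H$. Put $\psi(x)=\min(1,x^2/\Gamma^2)$, so that $g\asymp\langle\psi(\omega)\rangle$.

*Step 1: reduction to $H'$.* In the dense case, $\omega$ and $\omega'$ differ only at $k=0$ and $k=-q$. At those points $|\omega|=E_0-E_q\asymp N$ by (3), while $|\omega'|\le L/2$. Hence $g\asymp g'+\psi(N)/N$. In both cases, therefore,

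$$\lambda_q\asymp\Gamma g'+\xi.$$

If $L\le1$, the network is dense, and $\omega'$ vanishes identically for $q=1$ (when $L=0$) or $q=2$ (when $L=1$). Thus $\lambda\asymp\xi$. From now on let $L\ge2$.

*Step 2: the largest frequencies.* We have

$$\sum_{z\in\mathcal Z}\sin^2\pi bz=\frac12\Big(L-\eta\frac{\sin\pi Lb}{\sin\pi b}\Big),$$

where $\eta=-1$ if the network is dense and $q$ is odd, and $\eta=1$ otherwise. If $\eta=1$ then $a\le Lb/2$, and if $\eta=-1$ then $a+Lb/2\ge1/2$. In both cases (3) shows that the sum is of order $L\sigma^2$. Now

$$\omega'(k)=\pm\tfrac14\sum_{z\in\mathcal Z}e^{2\pi ikz/N}(e^{2\pi ibz}-1),$$

so Parseval's identity and Cauchy–Schwarz give

$$\langle\omega'^2\rangle\asymp L\sigma^2,\qquad\max|\omega'|\lesssim L\sigma. \tag{11}$$

*Step 3: upper bound.* Put $\beta=\pi(k+q/2)/N$ and $B=\pi b/2\le\pi/4$. For $k,k+q\not\equiv0$, Eq. (2) gives

$$\omega'(k)=\frac{\operatorname{Re}\big(e^{iM\beta}Z(\beta)\big)}{2\sin(\beta+B)\sin(\beta-B)},\qquad Z(\beta)=\sin MB\cos B\sin\beta+i\cos MB\sin B\cos\beta. \tag{12}$$

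Note that $|\sin MB|=\sin\pi a$. Define

$$W(y)=\frac{ay+b}{y(y+b)},\qquad G=\max_{1/L\le y\le1}y\,\psi(W(y)).$$

The function $yW(y)$ is nonincreasing and $y^2W(y)$ is nondecreasing, so $W(y)\asymp W(y')$ whenever $y\asymp y'$. Also $W(1/L)\asymp L\sigma$. We claim that $g'\asymp G$.

By periodicity and symmetry it suffices to consider $0\le\beta\le\pi/2$. Put $y=|\beta-B|=\pi|k|/N$. The denominator in (12) has modulus of order $y(y+b)$, and $|Z|\lesssim ay+b$. Together with (11), this gives

$$|\omega'|\lesssim W(\max(y,1/L)).$$

Grouping the values of $k$ dyadically, we find $g'\lesssim\sum_yy\,\psi(W(y))$, where $y$ runs over the numbers $2^j/L\in[1/L,1]$. The summand is the minimum of $y$, which increases geometrically, and $yW^2/\Gamma^2$, which decreases at least geometrically. So the sum is $O(G)$.

*Step 4: lower bound.* By (11),

$$g'\ge\frac{\langle\omega'^2\rangle}{\Gamma^2+\max\omega'^2}\gtrsim\frac{\psi(L\sigma)}L.$$

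This gives $g'\gtrsim y\psi(W(y))$ for $y\asymp1/L$.

Now let $C/L\le y\le\pi/16$, and consider the block of those $k$ with $y\le\pi k/N\le2y$. On this block $0<\beta\le3\pi/8$, so $|Z|\asymp ay+b$. The real and imaginary parts of $Z$ are monotone there, so $Z^2$ has total variation $O((ay+b)^2)$. The partial sums of $e^{2iM\beta}$ over $k$ are bounded by $1/\sin(\pi L/N)\le N/(2L)$. Using

$$2\big(\operatorname{Re}e^{iM\beta}Z\big)^2=|Z|^2+\operatorname{Re}\big(e^{2iM\beta}Z^2\big)$$

and summation by parts, we obtain

$$\sum_{\rm block}\big(\operatorname{Re}e^{iM\beta}Z\big)^2\ge\big(cNy-O(N/L)\big)(ay+b)^2\gtrsim Ny(ay+b)^2,$$

provided $C$ is large enough. Thus $\sum_{\rm block}\omega'^2\gtrsim NyW(y)^2$, while $|\omega'|\lesssim W(y)$ on the block. It follows that $g'\gtrsim y\psi(W(y))$. Every $y\in[1/L,1]$ is comparable to a value already treated, so $g'\gtrsim G$.

*Step 5: evaluation.* Let $y_*>0$ solve $W(y_*)=\Gamma$. Since $W(y)\asymp\min(1/y,\ a/y+b/y^2)$, we have $\Gamma y_*\asymp\min(1,d)$. The increasing function $\Gamma y$ and the decreasing function $yW^2/\Gamma$ cross at $y_*$. Hence

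$$\Gamma G=\min\Big\{\Gamma,\ \Gamma y_*,\ \frac{W(1/L)^2}{L\Gamma}\Big\},$$

which proves (10).

Finally, $\sigma_q\ge L/N$ for all $q$, and $\sigma_2\le3L/N$. The entry $1$ in (10) does not affect the order of the minimum over $q$, because $d_1\le2$ if $\Gamma\le N$ and $L^3/(N^2\Gamma)\le1$ otherwise. Therefore $\lambda\asymp1/\tau_0+\xi$. ∎

For $L\ge2$ put

$$\lambda_*=\min(\Gamma,1,L/\Gamma),\qquad\kappa_q=\min\big(d_q,\ L^3b_q^2/\Gamma\big).$$

By (10), $\lambda_q\gtrsim\min(\lambda_*,\kappa_q)$. The next lemma shows that few modes have small $\kappa_q$.

**Lemma 3.** *Every $\kappa_q$ is at least $1/\tau_0$. For $R\ge1$, at most $CR^3$ indices $q$ satisfy $\kappa_q\le R/\tau_0$.*

*Proof.* By (8), $d_q\ge1/\tau_0$ and $L^3b_q^2/\Gamma\ge q^2/\tau_0$. It remains to count the $q$ with $d_q\le R/\tau_0$.

Let $\tilde a_q$ be the signed difference between $qM/2N$ and a nearest integer. The points $(\tilde a_q,b_q)$ in question lie in a rectangle with sides $2R/\tau_0$ and $R^2/(\Gamma\tau_0^2)$. Cover it by $O(R^3)$ cells with sides $1/(3\tau_0)$ and $1/(9\Gamma\tau_0^2)$. Two indices $q<q'$ in one cell would give $d_{q'-q}\le2/(3\tau_0)$, which is impossible. ∎

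## 5 Mixing time

We measure convergence by the worst-case trace distance,

$$D(t)=\sup_{\rho(0)}\|\rho(t)-I/N\|_{\rm tr},\qquad T_{\rm mix}(\epsilon)=\inf\{t:D(t)\le\epsilon\}.$$

This dominates the distance between position distributions used in [4, 8, 9], to which we return after the proof.

**Theorem.** *There are absolute constants $c,C>0$ such that, for all $N\ge3$, $1\le l\le(N-1)/2$, $\Gamma>0$ and $t\ge0$,*

$$\tfrac12e^{-Ct/\tau}\le D(t)\le4e^{-ct/\tau},$$

*where $\tau$ is given by (8) and (9). In particular, $T_{\rm mix}(\epsilon)\asymp\tau\ln(1/\epsilon)$ for $0<\epsilon\le\frac14$.*

A direct use of (6) would lose a factor $\ln N$. To avoid this, we wait until a few flights have spread the walker out, and only then apply (6). Combining a stopping time with an $\ell^2$ estimate is a familiar device for classical chains; see, for example, [15].

Choose an integer $m\ge1$ and functions $0\le\nu_s\le Q_s$, measurable in $s$. With $S,S_1,\dots,S_m$ independent exponential variables of rate $\Gamma$, put

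$$p=\mathbb E\|\nu_S\|_1,\qquad K=\sqrt N\,p^{-m}\,\mathbb E\|\nu_{S_1}*\dots*\nu_{S_m}\|_2.$$

**Lemma 4.** *Suppose that $p>0$ and that $\lambda_q\gtrsim\min(\bar\lambda,\bar\kappa_q)$ for $1\le q\le N/2$, where $\bar\lambda>0$ and $\bar\kappa_q\in(0,\infty]$. Then*

$$D(t)\lesssim\frac m{p\Gamma t}+\Big(\sum_qe^{-c\bar\kappa_qt}\Big)^{1/2}+Ke^{-c\bar\lambda t}. \tag{13}$$

*Proof.* Mark a flight of duration $s$ and displacement $x$ with probability $\nu_s(x)/Q_s(x)$, independently of the other flights. Let $\Theta$ be the time at which the $m$-th marked flight ends. Counting the wait for the first measurement, Wald's identity gives $\mathbb E\Theta=(1+m/p)/\Gamma$. So the event $\Theta>t/2$ contributes at most the first term of (13).

Condition on the first measurement, on all durations and marks up to time $\Theta$, and on the displacements of the unmarked flights. This determines $\Theta$. The position at time $\Theta$ then has a law $\mu$, which is a translate of the convolution of the $m$ distributions $\nu_{s_i}/\|\nu_{s_i}\|_1$. Here the $s_i$ are the durations of the marked flights. They are independent with density $p^{-1}\|\nu_s\|_1\Gamma e^{-\Gamma s}$, so $\sqrt N\,\mathbb E\|\mu\|_2=K$.

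On the event $\Theta\le t/2$, the conditional state at time $t$ is $e^{(t-\Theta)\mathcal G}\operatorname{diag}\mu$. By (6) and Lemma 1(a), its squared trace distance from $I/N$ is at most

$$4\sum_{q\ne0}|\hat\mu(q)|^2e^{-c\lambda_qt}\lesssim\sum_qe^{-c\bar\kappa_qt}+N\|\mu\|_2^2\,e^{-c\bar\lambda t}.$$

Take square roots and average. ∎

The main difficulty is to choose $\nu_s$ when $\Gamma$ is small. The frequencies $\omega_q$ can be highly degenerate, and then $Q_s$ has large atoms. We get around this by keeping only a band of momenta on which the dispersion relation is nondegenerate.

**Lemma 5.** *There is an absolute constant $N_0$ with the following property. If $N\ge N_0$, $L\ge2$ and $\Gamma\le1$, one can choose $\nu_s$ so that $p\gtrsim1$ and, for $m=6$, $K\lesssim(\Gamma\tau_0)^2$.*

*Proof. Step 1: a lattice.* Let

$$\Lambda=\Big\{\frac\pi N(Mk-2Nj,\ k):j,k\in\mathbb Z\Big\},\qquad F(\alpha,\beta)=\frac{\sin\alpha}{4\sin\beta}.$$

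We call $k\bmod N$ the *index* of a lattice point. At a lattice point in the strip $0<\beta<\pi$, the value of $F$ is $E_k$. A nonzero lattice vector of index $0$ has length at least $\pi$, so the index is injective on any subset of $\Lambda$ of diameter less than $\pi$.

The lattice has covolume $2\pi^2/N$. By Minkowski's theorem, a shortest nonzero vector $v$ satisfies $\pi/N\le|v|\lesssim N^{-1/2}$. The lattice lies on lines parallel to $\mathbf e=v/|v|$, at mutual distance $h=2\pi^2/(N|v|)$. On each line the lattice points have spacing $|v|$.

*Step 2: a band.* Put $\Psi_{\mathbf e}=(\partial_{\mathbf e}F,\partial_{\mathbf e}^2F)$. We claim that the strip contains a convex set $\Omega$ of diameter less than $1$ such that:

1. $|\Omega\cap\Lambda|\gtrsim N$;
2. the derivatives of $F$ up to order four are $O(1)$ on $\Omega$;
3. $|\Psi_{\mathbf e}(P)-\Psi_{\mathbf e}(P')|\gtrsim|P-P'|$ for $P,P'\in\Omega$.

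For every unit vector $\mathbf e=(e_1,e_2)$, the Jacobian of $\Psi_{\mathbf e}$ is not identically zero on the strip. Indeed, if $e_2=0$ it equals $\pm\cos\beta/(16\sin^3\beta)$. If $e_2\neq0$, it equals

$$\tfrac18e_2^3\sin\alpha\cos\alpha\,\beta^{-6}+O(\beta^{-5})\qquad\text{as }\beta\to0.$$

By continuity and compactness of the unit circle, there is an absolute $r_0\in(0,\frac12)$ such that, for every $\mathbf e$, some disc of radius $r_0$ has properties 2 and 3 with uniform constants. If $h\le r_0/4$ and $N$ is large, this disc also has property 1.

Suppose instead that $h>r_0/4$. Then $v=\frac\pi N(j,k)$ with bounded integers $j,k$, where $j\equiv Mk\pmod{2N}$ and we may take $k\ge1$. The lattice lines are $k\alpha-j\beta\in2\pi\mathbb Z$. There are two possibilities.

- If $k\ge3$, then on the line $k\alpha-j\beta=2\pi$ the function $F$ has a pole at $\beta=0$.
- If $k\le2$, then $n=j/k$ is an integer congruent to $M$ modulo $N$, so $|n|\ge L\ge2$. On the line $\alpha=n\beta$, the function $4F=\sin n\beta/\sin\beta$ is a nonconstant trigonometric polynomial.

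In either case $F$ is not affine along the line within the strip. Take for $\Omega$ a short closed segment of the line on which $\partial_{\mathbf e}^2F\ne0$. Only finitely many pairs $(j,k)$ occur, so properties 2 and 3 hold with absolute constants. Property 1 holds because $|v|\lesssim1/N$. This proves the claim.

*Step 3: the frequencies on the band are spread out.* For $w\in\Lambda\setminus\{0\}$ and $x\in\mathbb R$, we show that

$$\#\{P\in\Lambda:\ P,P+w\in\Omega,\ |F(P+w)-F(P)-x|\le\Gamma\}\lesssim N\Big(\sqrt{\Gamma/|w|}+N^{-1/2}\Big). \tag{14}$$

The convex set $\Omega\cap(\Omega-w)$ meets $O(N|v|)$ lattice lines. On each resulting chord, consider

$$\phi(r)=F(P+w+r\mathbf e)-F(P+r\mathbf e).$$

Properties 2 and 3 give $|\phi'|+|\phi''|\gtrsim|w|$ and $|\phi''|+|\phi'''|\lesssim|w|$. So the chord splits into $O(1)$ intervals, on each of which either $|\phi'|\gtrsim|w|$ or $|\phi''|\gtrsim|w|$.

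Consequently $\{|\phi-x|\le\Gamma\}$ is a union of $O(1)$ intervals of total length $O(\sqrt{\Gamma/|w|})$. It contains $O(1+|v|^{-1}\sqrt{\Gamma/|w|})$ lattice points. Summing over the lines proves (14).

*Step 4: choice of $\nu_s$.* Let $\mathcal B$ be the set of indices of $\Omega\cap\Lambda$, and put

$$V_s(x)=\frac1N\sum_{k\in\mathcal B}e^{-isE_k+2\pi ikx/N},\qquad R_s=|V_s|^2,\qquad\nu_s=\min(Q_s,R_s).$$

Since $Q_sR_s\le\nu_s(Q_s+R_s)$ pointwise, Cauchy–Schwarz gives

$$\frac{|\mathcal B|}N=\sum_x\overline{U_s(x)}V_s(x)\le\big(2\|\nu_s\|_1\big)^{1/2}.$$

Hence $p\gtrsim1$.

Next, $\hat R_s(q)=N^{-1}\sum_{k,k+q\in\mathcal B}e^{is\omega_q(k)}$. This vanishes unless $q$ is the index of some $w\in\Lambda\cap(\Omega-\Omega)$, and such a $w$ is unique. For $w\neq0$, summing (14) over windows of width $\Gamma$ gives

$$\mathbb E|\hat R_S(q)|^2=\frac1{N^2}\sum_{k,k'}\frac{\Gamma^2}{\Gamma^2+(\omega_q(k)-\omega_q(k'))^2}\lesssim\min\Big(1,\sqrt{\Gamma/|w|}\Big)+N^{-1/2},$$

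where $k,k'$ run over $\mathcal B\cap(\mathcal B-q)$.

Convolution is monotone on nonnegative functions, and $\nu_s\le R_s$. By Parseval's identity and independence,

$$K^2\lesssim\sum_q\big(\mathbb E|\hat R_S(q)|^2\big)^6\lesssim1+\sum_{w\in\Lambda\setminus\{0\}}\min(1,\Gamma/|w|)^3\lesssim(1+\Gamma/|v|)^2.$$

The last step uses the fact that a disc of radius $r$ contains $O((1+r/|v|)^2)$ lattice points.

For large $N$, the index $k$ of $v$ or of $-v$ lies in $[1,N/2]$, and $a_k,b_k\le|v|$. If $\Gamma\ge|v|$, this gives $1/\tau_0\le d_k\le2\sqrt{\Gamma|v|}$. Since also $\Gamma\tau_0\ge1$, we conclude that $1+\Gamma/|v|\lesssim(\Gamma\tau_0)^2$ in all cases. ∎

**Proof of the Theorem.** A traceless Hermitian matrix $X$ equals $\frac12\|X\|_{\rm tr}$ times a difference of two states. Therefore $\|e^{t\mathcal G}X\|_{\rm tr}\le D(t)\|X\|_{\rm tr}$. In particular, $D(s+t)\le D(s)D(t)$.

*Lower bound.* By Lemma 1(b), $\mathcal G$ has a traceless eigenmatrix whose eigenvalue has real part at least $-8\lambda$. Splitting this matrix into Hermitian and anti-Hermitian parts gives $2D(t)\ge e^{-8\lambda t}$. Now apply Lemma 2.

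*Upper bound.* By submultiplicativity, it suffices to show that $D(C\tau)\le\frac12$. For bounded $N$, this follows from Lemma 4 with $\nu_s=Q_s$, $m=1$, $\bar\lambda=\lambda$ and $\bar\kappa_q=\infty$. So let $N$ be large. Let $C_1$ be a large absolute constant, to be fixed in Case 3.

Suppose first that $L\ge2$ and $\xi\tau_0\le C_1$, so that $\tau\asymp\tau_0$. Put $n=\lambda_*\tau_0$. In Cases 1 and 2 we choose $\nu_s$ and $m\le6$ so that

$$n\gtrsim1,\qquad p\Gamma\gtrsim\lambda_*,\qquad K\lesssim n^2. \tag{15}$$

Given (15), apply Lemma 4 with $\bar\lambda=\lambda_*$, $\bar\kappa_q=\kappa_q$ and $t=R\tau_0$. The first term of (13) is $O(1/R)$ and the third is $O(n^2e^{-cRn})$. By Lemma 3, the second tends to zero uniformly as $R\to\infty$. So an absolute constant $R$ gives $D(R\tau_0)\le\frac12$.

*Case 1: $\Gamma\le1$.* Here $\lambda_*=\Gamma$, and (15) follows from Lemma 5.

*Case 2: $\Gamma\ge1$.* Take $m=1$ and $\nu_s=Q_s\mathbf 1_{\{x\ne0\}}$. By (7), $p\Gamma=N^{-1}\sum_q\lambda_q$. By (10), $\lambda_q\gtrsim\lambda_*$ for $N/4\le q\le N/2$. Hence $p\Gamma\gtrsim\lambda_*$.

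We have $|E_k|\lesssim N/(1+|k|)$ for $|k|\le N/2$, so

$$\big\langle|e^{-isE}-1|^{4/3}\big\rangle\lesssim\min\big(s,\ s^{4/3}N^{1/3}\big).$$

The Hausdorff–Young inequality then gives

$$\|\nu_s\|_2\le\|U_s-\delta_0\|_4^2\le\big\langle|e^{-isE}-1|^{4/3}\big\rangle^{3/2}\lesssim\min\big(s^{3/2},\ s^2N^{1/2}\big).$$

If $\Gamma\ge L$, we obtain $K\lesssim N/L$, while $n\ge(N/L)^2$ by (8).

If $1\le\Gamma\le L$, we obtain $K\lesssim\sqrt{N/\Gamma}$. Put $Y=(N/\Gamma)^{1/3}$. Dirichlet's approximation theorem provides $1\le q\le Y$ with $a_q\le1/Y$. For this $q$ we have $d_q\le2/Y$, so $n=\tau_0\ge Y/2$. Thus (15) holds in both situations.

*Case 3: $L\le1$, or $\xi\tau_0>C_1$.* The network is dense and $\tau\asymp1/\xi$. With $U'_s(x)=\langle x|e^{-isH'}|0\rangle$, the relation $H=H'+J/4$ gives

$$U_s(x)=U_s'(x)+\frac{e^{isL/4}}N\big(e^{-isN/4}-1\big). \tag{16}$$

Let $\mathcal X$ be the set of nodes at distance at least $N/8$ along the ring from both $0$ and $N/2$. Then $|\mathcal X|\gtrsim N$. Put $\zeta=\min(1/N,1/\Gamma)$. The last term of (16) has modulus at least $c\zeta$ on a set $\mathcal T\subset[0,1/\Gamma]$ of times with measure at least $c/\Gamma$. We show that $U'_s$ is negligible on $\mathcal X$ at these times.

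If $L\le1$, then $U'_s$ vanishes on $\mathcal X$. Let $L\ge2$. We have $1/\Gamma\le1/\xi$ and $1/d_q\le\sqrt{N/\Gamma}\le1/\xi$, so (8) forces $\Gamma N^2/L^3\ge(C_1-2)/\xi$. This implies

$$(N/L)^3\ge C_1-2,\qquad\Gamma^2\ge(C_1-2)L^4/N^2.$$

Taking $C_1$ large therefore makes $r=N/(4L)$ as large as we wish, and ensures $L/\Gamma\le r$.

A path from $0$ to $\mathcal X$ with steps in $\mathcal Z$ needs at least $r$ steps. There are at most $L^{j-1}$ paths of length $j$ between two given nodes. So for $x\in\mathcal X$ and $s\le1/\Gamma$,

$$|U'_s(x)|\le\frac1L\sum_{j\ge r}\frac{(sL/4)^j}{j!}\le\frac1L\cdot\frac L{\Gamma r}\Big(\frac e4\Big)^r\le4r\Big(\frac e4\Big)^r\zeta.$$

Fix $C_1$ so that the right side is at most half the lower bound $c\zeta$ above.

We may now take $\nu_s=c\zeta^2\mathbf 1_{\mathcal X}$ for $s\in\mathcal T$, and $\nu_s=0$ otherwise. With $m=1$ this gives $p\Gamma\gtrsim\Gamma N\zeta^2=\xi$ and $K\lesssim1$. Step 1 of Lemma 2 shows that $\lambda_q\gtrsim\xi$ for all $q\neq0$. Lemma 4, with $\bar\lambda=\xi$ and $\bar\kappa_q=\infty$, yields $D(C/\xi)\le\frac12$. ∎

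**Instantaneous mixing time.** Start the walker at node $0$, and let $P_x(t)=\rho_{xx}(t)$. As in [4, 8], let $T_{\rm inst}(\epsilon)$ be the first time at which $\sum_x|P_x(t)-1/N|\le\epsilon$. This sum is at most $D(t)$ and at least $|\langle u_q(t)\rangle|$ for every $q\neq0$.

By Lemma 2, there is an absolute $C_0$ such that $\Gamma\tau\ge C_0$ implies $\lambda\le\Gamma/16$. Hence the Theorem and Lemma 1(c) give, for $\epsilon\le\frac14$,

$$T_{\rm inst}(\epsilon)\lesssim\tau\ln(1/\epsilon)\ \text{ always},\qquad T_{\rm inst}(\epsilon)\gtrsim\tau\ \text{ if }\Gamma\tau\ge C_0. \tag{17}$$

**Average mixing time.** Let $T_{\rm ave}(\epsilon)$ be the time after which $\frac1T\int_0^TP(t)\,dt$ stays within $\epsilon$ of the uniform distribution. Its distance from uniform is at most $\frac1T\int_0^TD\lesssim\tau/T$.

If $\Gamma\tau\ge C_0$, Lemma 1(c) bounds this distance below by $\frac7{16}$ for $T\le1/(4\lambda)$, and by $1/(2\lambda T)$ for $T\ge C/\lambda$. Thus, for $\epsilon\le\frac14$,

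$$T_{\rm ave}(\epsilon)\lesssim\tau/\epsilon\ \text{ always},\qquad T_{\rm ave}(\epsilon)\asymp\tau/\epsilon\ \text{ if }\Gamma\tau\ge C_0. \tag{18}$$

**Special regimes.** The first two items below follow from (8), (9) and $1/d_q\le\sqrt{N/\Gamma}$.

(a) *Small decoherence, $\Gamma N\le1$.* If $L\ge2$, then $\tau\asymp1/\Gamma$, and so

$$T_{\rm inst}(\epsilon)\lesssim\frac{\ln(1/\epsilon)}\Gamma,\qquad T_{\rm ave}(\epsilon)\lesssim\frac1{\Gamma\epsilon}.$$

For fixed $\epsilon$, the first bound improves (1) by a factor of order $\ln N$. The second is smaller by a factor of order $N$ than the estimate $N/(\Gamma\epsilon)$ in [8], which therefore cannot be a lower bound as stated there.

If $L\le1$, the network is a complete graph, or a complete graph minus a perfect matching. Then $\tau=N/\Gamma$, and (17) shows that (1) is false for fixed $\epsilon$ and large $N$. The derivation in [8] assumes that the frequencies are nondegenerate, whereas here all but two of the $\omega_2(k)$ vanish.

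(b) *Large decoherence.* For all $\Gamma\ge l^2/N$ we have $\tau\asymp\Gamma N^2/l^3$. This agrees with the slowest rate of the truncated equations in [9]. It improves the mixing time bound obtained there by a factor of order $l^3$, and extends it down to $\Gamma=l^2/N$.

(c) *Optimal decoherence.* For $\Gamma\le l^2/N$ we have $1/\tau\le d_1+\xi\lesssim l/N$. Together with (b), this gives

$$\min_{\Gamma>0}\tau\asymp\frac Nl,$$

and $\Gamma=l^2/N$ attains this order. The quantity $N/l$ is the order of the diameter of the network. For the cycle, $\tau\asymp1/\Gamma+\Gamma N^2$, so the rate that minimizes $T_{\rm mix}$ has order $1/N$.

(d) *Intermediate decoherence.* Fix $\Gamma>0$ and $x\in(0,1)$, and let $2l+1=xN+O(1)$. Then $a_q=\operatorname{dist}(qx/2,\mathbb Z)+O(q/N)$. With constants now depending on $x$ and $\Gamma$, for large $N$,

$$\tau\asymp\max_{1\le q\le N/2}\Big[\operatorname{dist}(qx/2,\mathbb Z)+\sqrt{q/N}\Big]^{-1}.$$

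If $x$ is rational, the first summand vanishes for a fixed $q$, so $\tau\asymp N^{1/2}$.

If $x$ is badly approximable, meaning $\inf_{q\ge1}q\operatorname{dist}(qx,\mathbb Z)>0$, the bracket is at least of order $1/q+\sqrt{q/N}\gtrsim N^{-1/3}$. Dirichlet's theorem shows that this order is attained, so $\tau\asymp N^{1/3}$.

By (17) and (18), both laws also hold for $T_{\rm inst}$ and $T_{\rm ave}$ at fixed $\epsilon$.

**Physical interpretation.** The following picture is not used in the proofs. The numerator of (2) moves the walker by multiples of $M/2$, while the denominator produces a much slower spreading. A density wave with small $a_q$ is almost unchanged by a shift of $M/2$, so the long hops hardly relax it. In that case the frequencies in (12) are of size $b_q/\beta^2$. They exceed $\Gamma$ for a fraction $\sqrt{b_q/\Gamma}$ of the momenta, which produces the rate $\sqrt{\Gamma b_q}$. Whether a long wave with small $a_q$ fits on the ring is a question about rational approximations to $M/N$.

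## 6 Conclusion

We determined the trace-distance mixing time of the monitored CTQW on every $1D$ regular network, at every rate of decoherence, up to absolute constants. For small decoherence the factor $\ln N$ in the earlier bound can be dropped, except on the two densest families of networks, where that bound fails. The best rate mixes the walk in a time of the order of the diameter. Between the two perturbative regimes, the mixing time depends on the Diophantine properties of $l/N$.

We have not computed the constants, and we do not prove that the exact minimizing rate is unique. For the position distribution started at a node, the upper bounds hold for all parameters, while the lower bounds in (17) and (18) are proved only for $\Gamma\tau\ge C_0$.

## References

[1] E. Farhi and S. Gutmann, Phys. Rev. A **58**, 915 (1998).

[2] V. Kendon and B. Tregenna, Phys. Rev. A **67**, 042315 (2003).

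[3] G. Alagic and A. Russell, *Decoherence in quantum walks on the hypercube*, arXiv:quant-ph/0501169.

[4] L. Fedichkin, D. Solenov and C. Tamon, Quantum Inf. Comput. **6**, 263 (2006).

[5] S. Salimi and R. Radgohar, *Mixing and decoherence in continuous-time quantum walks on long-range interacting cycles*, arXiv:0904.1952.

[6] X.-P. Xu, *Continuous-time quantum walks on one-dimension regular networks*, arXiv:0801.4180.

[7] S. A. Gurvitz, Phys. Rev. B **56**, 15215 (1997).

[8] S. Salimi and R. Radgohar, *The effect of decoherence on mixing time in continuous-time quantum walks on one-dimension regular networks*, arXiv:0911.4898.

[9] R. Radgohar and S. Salimi, *Mixing-time and large-decoherence in continuous-time quantum walks on one-dimension regular networks*, arXiv:1001.1034.

[10] P. C. Richter, *Quantum speedup of classical mixing processes*, arXiv:quant-ph/0609204.

[11] D. Fang, J. Lu and Y. Tong, *Mixing time of open quantum systems via hypocoercivity*, arXiv:2404.11503.

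[12] B. Li and J. Lu, *Quantum space-time Poincaré inequality for Lindblad dynamics*, arXiv:2406.09115; *Speeding up quantum Markov processes through lifting*, arXiv:2505.12187.

[13] O. Angel, Y. Peres and D. B. Wilson, *Card shuffling and diophantine approximation*, arXiv:0707.2994.

[14] M. Esposito and P. Gaspard, J. Stat. Phys. **121**, 463 (2005).

[15] R. Basu, J. Hermon and Y. Peres, Ann. Probab. **45**, 1448 (2017).
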